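\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\KK{{\mathbb K}}
\def\LL{{\mathbb L}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\cc{\mathfrak{c}}
\def\OO{\mathcal{O}}
\def\WO{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}

\begin{document}
\sloppy

\title[Arbitrary modality and curve singularities]
{Hassett-Tschinkel correspondence: Arbitrary modality and curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

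\begin{abstract}
Generically transitive actions of the group $\GG_a^n$ on $\PP^n$ correspond to local algebras of dimension $n+1$. Hassett and Tschinkel described the actions of modality zero, and Arzhantsev and Sharoyko those of modality one. We prove a structure theorem for arbitrary modality $m$: the algebra is a factor algebra of a curve singularity with $\delta$-invariant at most $m$ and with an embedded component of length at most $50m$. The converse holds up to an absolute constant. We deduce that modality $m$ is always attained on a factor algebra of dimension $O(m)$, and that the actions of modality at most $m$ on all projective spaces lie in finitely many series with $O(m^3)$ moduli. Both orders of growth are optimal.
\end{abstract}

\maketitle

\section*{Introduction}

A torus acting with an open orbit has finitely many orbits, and this is one reason why toric varieties admit a combinatorial description. The commutative unipotent group $\GG_a^n$ behaves differently already on the projective space $\PP^n$. One of its generically transitive actions has $n+1$ orbits, while another fixes a hyperplane pointwise. The deviation from the toric picture is measured by the {\it modality}, the largest number of parameters on which a family of orbits depends.

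Hassett and Tschinkel~\cite{HT} identified generically transitive $\GG_a^n$-actions on $\PP^n$ with local algebras of dimension $n+1$; see~\cite{AZ} for a survey of the subject. A list of all such algebras is out of reach, so it is natural to order them by modality. Modality zero occurs only for $\KK[t]/(t^{n+1})$ \cite[Proposition~3.7]{HT}; the analogous question for hypersurfaces is treated in~\cite{BCS}. Arzhantsev and Sharoyko~\cite{AS} listed the algebras of modality one and showed that moduli appear in modality two. They asked how their list is related to singularity theory in the sense of~\cite{AGV}, and what the modality of the algebra of a Young diagram is.

Every algebra in their list is a factor algebra of
$$
\KK[[x,y]]/(xy)\qquad\text{or}\qquad \KK[[x,y]]/(y^2-x^3).
$$
These are the two curve singularities with $\delta=1$, and the algebras of modality zero come from the smooth germ, for which $\delta=0$. The aim of this paper is to show that curve singularities govern every value of the modality.

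In Section~\ref{s1} we recall the correspondence and collect elementary properties of modality. In Section~\ref{s2} we consider a curve germ $\OO$ whose nilradical has finite dimension $\varepsilon(\OO)$ and whose reduction has $\delta$-invariant $\delta(\OO)$. Its factor algebras have modality at most $\delta(\OO)+\varepsilon(\OO)$. The main result is the converse, proved in Section~\ref{s3} (Theorem~\ref{main} and Corollary~\ref{curve}): {\it every local algebra of modality $m$ is a factor algebra of a curve germ with}
$$
\delta(\OO)\le m\qquad\text{and}\qquad\varepsilon(\OO)\le 50m.
$$
The bounds do not involve the dimension of the algebra.

Section~\ref{s4} draws the consequences for classification. An algebra has modality at most $m$ if and only if all its factor algebras of dimension at most $156(m+1)$ do (Theorem~\ref{obstr}). The algebras of modality at most $m$ lie in finitely many series with at most $m+1$ integer parameters and $O(m^3)$ continuous ones (Theorem~\ref{series}). In particular, the modality of an action bounds the modality in Arnold's sense of the corresponding zero-dimensional singularity. In Section~\ref{s5} we find the modality of every monomial algebra, and hence of every Young diagram, up to an absolute constant factor. We also extend the main result to actions on hypersurfaces and on other varieties of bounded codimension. The last section lists some open questions.

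The difficulty in the main theorem is that a finite-dimensional algebra has no fractions from which to build a normalization. We construct a substitute by blowing up the product of two ideals that maximize a certain functional. This choice is modelled on Hamidoune's atoms~\cite{Ham} and on the argument of Petridis~\cite{Pe} in additive combinatorics; see~\cite{BL} for a version of Hamidoune's method in algebras. The blow-up imitates Lipman's construction for one-dimensional rings~\cite{Li}. The role played there by non-zero-divisors is taken over here by differentiation with respect to a generic element.

\smallskip

We work over an algebraically closed field $\KK$ of characteristic zero. Algebras are commutative, associative and unital. Apart from curve germs and their normalizations they are finite-dimensional, and they need not be local unless we say so. For an ideal $I$ of an algebra $R$ we put $\ell(I)=\dim R/I$.

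\section{Hassett-Tschinkel correspondence and modality}
\label{s1}

Let $R$ be a local algebra of dimension $n+1$ with maximal ideal $\mm$. The group $\exp(\mm)\cong\GG_a^n$ acts on $\PP(R)$ by multiplication.

\begin{theorem}\cite[Proposition~2.15]{HT}
This construction is a bijection between isomorphism classes of local algebras of dimension $n+1$ and equivalence classes of generically transitive $\GG_a^n$-actions on $\PP^n$.
\end{theorem}

For any algebra $R$ and any finite-dimensional $R$-module $M$ put
$$
M_k=\{x\in M : \dim Rx=k\},\qquad \modd(M)=\max_k\,(\dim M_k-k).
$$
If $R$ is local, the orbit of a point $[x]\in\PP(R)$ is open in $\PP(Rx)$. So $\modd(R)$ is the modality of the corresponding action, cf.~\cite[Section~2]{AS}. The number $\modd(R/I)$ is the same whether $R/I$ is regarded as an algebra or as an $R$-module. The duality in the next statement goes back to Pyasetskii~\cite{Py}.

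\begin{proposition}\label{basic}
Let $Z(M)=\{(a,x)\in R\times M : ax=0\}$.
\begin{enumerate}
\item[$(1)$] We have $\modd(M)=\dim Z(M)-\dim R=\modd(M^*)$.
\item[$(2)$] If $M'$ is a submodule or a factor module of $M$, then
$$
\modd(M')\le\modd(M)\le\modd(M')+\dim M-\dim M'.
$$
\item[$(3)$] The number $\modd(R)$ is additive on direct products of algebras and upper semicontinuous in families of algebras of fixed dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
The fibre of $Z(M)$ over $x\in M_k$ has dimension $\dim R-k$, which gives the first equality. The fibre over $a\in R$ is the kernel of $a$ on $M$. It has the same dimension as the kernel of $a$ on $M^*$, which gives the second equality. Comparing the kernels of $a$ on $M$ and on a submodule, we get (2) for submodules; the case of factor modules is dual. Finally, $Z(R_1\times R_2)=Z(R_1)\times Z(R_2)$, and the dimension of the cone $Z(R)$ equals its local dimension at the origin, which is upper semicontinuous.
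\end{proof}

\begin{corollary}\label{generic}
Let $\modd(R)=m$.
\begin{enumerate}
\item[$(1)$] If $M$ is a factor module of an ideal of $R$, then $\dim M/Rx\le m$ for generic $x\in M$.
\item[$(2)$] For all ideals $A,B\subseteq R$ we have $\ell(AB)\le\ell(A)+\ell(B)+m$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from $\modd(M)\le m$. For generic $a\in A$ it gives
$\ell(AB)\le\ell(aB)\le\ell(aR)+\ell(B)\le\ell(A)+m+\ell(B)$.
\end{proof}

\section{Modality and curve singularities}
\label{s2}

Let us call an algebra {\it principal} if it is a product, possibly empty, of algebras $\KK[t_i]/(t_i^{n_i})$. A principal algebra has finitely many ideals.

\begin{proposition}\label{upper}
If $\varphi\colon R\to P$ is a homomorphism to a principal algebra, then
$$
\modd(R)\le\dim\Ker\varphi+\dim\Coker\varphi.
$$
\end{proposition}

\begin{proof}
By Proposition~\ref{basic}(2) we may assume that $R\subseteq P$. Let $Y$ be an irreducible component of $R_k$. The elements $x$ of some dense subset of $Y$ all generate the same ideal of $P$. For such $x$ we have $Y\subseteq Px$, whence $\dim Y-k\le\dim Px/Rx\le\dim P/R$.
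\end{proof}

By a {\it curve germ} we mean a one-dimensional complete local Noetherian $\KK$-algebra $\OO$ with residue field $\KK$ and with finite-dimensional nilradical. Let
$$
\pi\colon\OO\to\WO=\KK[[t_1]]\times\dots\times\KK[[t_r]]
$$
be the map to the normalization of its reduction. Put $\varepsilon(\OO)=\dim\Ker\pi$ and $\delta(\OO)=\dim\Coker\pi$. Thus $\varepsilon(\OO)$ is the length of the embedded component, as in~\cite{BG}, and $\delta(\OO)$ is the usual $\delta$-invariant of the reduced germ.

For $v\in\ZZ_{\ge0}^r$ we write $t^v=(t_1^{v_1},\dots,t_r^{v_r})$ and $|v|=\sum v_i$. The conductor $\cc$ is the largest ideal of $\WO$ contained in $\pi(\OO)$. We shall use the classical inequalities
\begin{equation}\label{cond}
r\le\delta(\OO)+1,\qquad \dim\WO/\cc\le2\delta(\OO).
\end{equation}
The first holds because $\OO$ is local; for the second see \cite[Chapter~IV, no.~11]{Se}.

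\begin{proposition}\label{oncurve}
Let $I$ be an ideal of finite codimension in a curve germ $\OO$. Then $\modd(\OO/I)\le\delta(\OO)+\varepsilon(\OO)$. If $\OO$ is reduced and $I\subseteq\cc^2$, then $\modd(\OO/I)=\delta(\OO)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{basic}(2) we may assume that $\OO$ is reduced. Then $I$ contains the ideal $\cc I=t^v\WO$ for some $v$. The inequality follows from Proposition~\ref{upper} applied to $\OO/t^v\WO\subseteq\WO/t^v\WO$.

The module $\cc/\cc^2\cong\WO/\cc$ is annihilated by $\cc$, so its cyclic submodules have codimension at least $\dim\WO/\cc-\dim\OO/\cc=\delta(\OO)$. If $I\subseteq\cc^2$, Corollary~\ref{generic}(1) gives $\modd(\OO/I)\ge\delta(\OO)$.
\end{proof}

\section{Algebras of arbitrary modality}
\label{s3}

In this section we prove the converse of Propositions~\ref{upper} and~\ref{oncurve}.

\begin{theorem}\label{main}
Let $R$ be an algebra of modality $m$. Then there is a homomorphism $\varphi\colon R\to P$ to a principal algebra such that
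$$
\dim\Ker\varphi\le50m\qquad\text{and}\qquad\dim\Coker\varphi\le m.
$$
Moreover, $\Ker\varphi$ is annihilated by an element $z\in R$ with $\ell(zR)\le50m$.
\end{theorem}

\begin{proof}
Call a pair of ideals $(A,B)$ of $R$ {\it extremal} if it maximizes the quantity
$$
\ell(AB)-\tfrac43\bigl(\ell(A)+\ell(B)\bigr),
$$
and fix such a pair. The quantity vanishes at $(R,R)$, so its maximum is non-negative. Corollary~\ref{generic}(2) then gives
\begin{equation}\label{small}
\ell(A)+\ell(B)\le3m.
\end{equation}
By maximality, for all ideals $A'\subseteq A$ and $B'\subseteq B$ of $R$ we have
\begin{equation}\label{her}
\dim AB/A'B'\le\tfrac43\bigl(\dim A/A'+\dim B/B'\bigr).
\end{equation}
Put $J=AB$. Using only (\ref{her}), we shall find $F\in J$ with $J^5=FJ^4$. The algebra $P$ will be generated by the ``fractions'' $x/F$, $x\in J$.

\begin{lemma}\label{growth}
For all ideals $D$ and $I\subseteq AD$ we have $\dim ABD/BI\le\frac43\dim AD/I$. The same holds with $A$ and $B$ interchanged.
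\end{lemma}

\begin{proof}
Let $d_1,\dots,d_k$ generate $D$. Put $I_0=I$, $I_i=I_{i-1}+d_iA$ and $A_i=\{a\in A : d_ia\in I_{i-1}\}$. Multiplication by $d_i$ induces an isomorphism $A/A_i\to I_i/I_{i-1}$ and a surjection $AB/A_iB\to BI_i/BI_{i-1}$. Apply (\ref{her}) to the pairs $(A_i,B)$ and sum over $i$.
\end{proof}

\begin{lemma}\label{two}
For generic $h,f\in A$ and $g\in B$ we have
$$
A^2B=hAB+fAB\qquad\text{and}\qquad A^2B^2=hAB^2+gA^2B.
$$
\end{lemma}

\begin{proof}
Let $\LL$ be the field of rational functions on the vector space $A\times A\times B$. We extend scalars to $\LL$ and keep the notation $R,A,B$. Let $(h,f,g)$ be the tautological $\LL$-point of $A\times A\times B$. It suffices to prove the equalities for this point.

Inequality (\ref{her}) remains true over $\LL$. Indeed, bases of $A'$ and $B'$ specialize at a generic $\KK$-point to bases of ideals, and the dimension of the product is preserved. Hence Lemma~\ref{growth} holds over $\LL$ as well.

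Every $\KK$-derivation $\partial$ of $\LL$ acts on $R$ coefficientwise and preserves $A$ and $B$. By the Leibniz rule, for all ideals $A'\subseteq A$ and $B'\subseteq B$ defined over $\LL$,
\begin{equation}\label{leib}
\partial(A'B')\subseteq A'B+AB'.
\end{equation}
For $a_0\in A$ defined over $\KK$, let $\partial_{a_0}$ be the directional derivative with $\partial_{a_0}h=a_0$ and $\partial_{a_0}f=\partial_{a_0}g=0$. There are similar derivatives in $f$ and in $g$.

\smallskip

{\it The first equality.} Suppose that a nonzero linear form $\lambda$ on $A^2B$ vanishes on $hAB+fAB$. Consider the ideals
$$
A'=\{a\in A : \lambda(aAB)=0\},\qquad B'=\{b\in B : \lambda(bA^2)=0\},
$$
$$
C=\{c\in AB : \lambda(cA)=0\}.
$$
Then $h,f\in A'$ and $A'B+AB'\subseteq C$. Put $\alpha=\dim A/A'$ and $\beta=\dim B/B'>0$. The form $\lambda$ gives a perfect pairing of $A/A'$ with $AB/C$. Hence, by (\ref{her}),
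$$
\alpha=\dim AB/C\le\dim AB/AB'\le\tfrac43\beta .
$$

Let $b_1,b_2\in B$ satisfy $hb_1+fb_2\in A'B'$. Applying $\partial_{a_0}$ and using (\ref{leib}), we obtain
$$
a_0b_1+h\,\partial_{a_0}b_1+f\,\partial_{a_0}b_2\in C.
$$
The last two terms lie in $A'B\subseteq C$. The elements $a_0$ span $A$, so $Ab_1\subseteq C$, that is, $b_1\in B'$. Differentiation in $f$ gives $b_2\in B'$. Therefore the image of $hB+fB$ in $C/A'B'$ has dimension at least $2\beta$. Now (\ref{her}) yields $\alpha+2\beta\le\frac43(\alpha+\beta)$, or $\alpha\ge2\beta$. This is a contradiction.

\smallskip

{\it The second equality.} Suppose that a nonzero linear form $\lambda$ on $A^2B^2$ vanishes on $hAB^2+gA^2B$. This time put
$$
A'=\{a\in A : \lambda(aAB^2)=0\},\qquad B'=\{b\in B : \lambda(bA^2B)=0\},
$$
$$
C=\{c\in AB : \lambda(cAB)=0\}.
$$
Again $h\in A'$, $g\in B'$ and $A'B+AB'\subseteq C$. Let $\alpha,\beta,\gamma>0$ be the dimensions of $A/A'$, $B/B'$, $AB/C$. The pairing of $A$ with $AB^2$ given by $\lambda$ has rank $\alpha$ and vanishes on $A\times BC$. By Lemma~\ref{growth}, $\alpha\le\dim AB^2/BC\le\frac43\gamma$. Likewise $\beta\le\frac43\gamma$, so $\gamma\ge\frac38(\alpha+\beta)$.

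Let $a\in A$ and $b\in B$ satisfy $hb+ga\in A'B'$. As above, differentiation in $h$ gives $Ab\subseteq C$, and differentiation in $g$ gives $aB\subseteq C$. Thus $b\in B'$ and $a\in A'$. Hence $\dim C/A'B'\ge\alpha+\beta$, and (\ref{her}) yields $\gamma\le\frac13(\alpha+\beta)$. This is a contradiction.
\end{proof}

Let $\Gamma\subseteq\PP(A^*)\times\PP(B^*)$ be the set of pairs $([p],[q])$ for which there is a linear form $\mu$ on $AB$ with $\mu(ab)=p(a)q(b)$ for all $a\in A$, $b\in B$. The condition says that $p\otimes q$ vanishes on the kernel of $A\otimes_\KK B\to AB$, so $\Gamma$ is closed.

\begin{lemma}\label{finite}
The set $\Gamma$ is finite.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ contains an irreducible curve with function field $E$. The generic point of the curve gives nonzero $\KK$-linear maps $p\colon A\to E$, $q\colon B\to E$ and $\mu\colon AB\to E$ with $\mu(ab)=p(a)q(b)$. Since $p(xa)q(b)=p(a)q(xb)$ for $x\in R$, the kernels $A'$ of $p$ and $B'$ of $q$ are ideals. Their codimensions $\alpha$ and $\beta$ in $A$ and $B$ are not both equal to $1$, because the curve is not a point.

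At a smooth point of the curve, the nonzero functions in $p(A)$ have $\alpha$ distinct orders and those in $q(B)$ have $\beta$ distinct orders. So their products have at least $\alpha+\beta-1$ distinct orders. The map $\mu$ vanishes on $A'B$ and on $AB'$, hence (\ref{her}) gives
$$
\alpha+\beta-1\le\dim\mu(AB)\le\tfrac43\min(\alpha,\beta).
$$
This is impossible when $\max(\alpha,\beta)\ge2$.
\end{proof}

The next lemma constructs the blow-up. We shall apply it to two different algebras.

\begin{lemma}\label{blow}
Let $H$ be an ideal of an algebra $S$. Suppose that $H^{\rho+1}=FH^\rho$ for some $F\in H$ and $\rho\ge1$, and put $M=H^\rho/(H^\rho\cap\Ann H^{\rho+2})$. Then there are a commutative $S$-subalgebra $P\subseteq\End_S(M)$ and an $S$-linear map $j\colon H\to P$ with the following properties:
\begin{enumerate}
\item[$(1)$] $j(F)=1$, and $j(x)j(y)=j(x')j(y')$ whenever $xy=x'y'$;
\item[$(2)$] $j(H)$ generates $P$ as a $\KK$-algebra, and $P\cong M$ as an $S$-module;
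\item[$(3)$] the kernel of the homomorphism $S\to P$ is $\Ann H^{2\rho+2}$;
\item[$(4)$] the subalgebra $P$ does not depend on the choice of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[w]$ for the class in $M$ of $w\in H^\rho$. Since $H^{\rho+2}=F^2H^\rho$, the equality $F^2w=0$ implies $[w]=0$.

For $x\in H$ and $u\in H^\rho$ choose $w\in H^\rho$ with $Fw=xu$. The class $[w]$ does not depend on this choice. If $[u]=0$, then $wH^{\rho+2}=wFH^{\rho+1}=uxH^{\rho+1}=0$, so $[w]=0$. Hence the rule $j(x)[u]=[w]$ defines an $S$-linear map $j\colon H\to\End_S(M)$ with $j(F)=1$.

The operator $j(x)j(y)$ sends $[u]$ to the class of any $w\in H^\rho$ with $F^2w=xyu$. So it depends only on $xy$. This proves (1) and shows that $j(H)$ generates a commutative $\KK$-algebra $P$. It contains multiplication by each $s\in S$, which is $j(sF)$.

We have $j(x_1)\cdots j(x_\rho)[F^\rho]=[x_1\cdots x_\rho]$. Thus $M$ is a faithful cyclic $P$-module, and (2) follows. Claim (3) is clear from the definition of $M$.

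Let $F'\in H$ also satisfy $H^{\rho+1}=F'H^\rho$, and let $j'$ be the corresponding map. The operator $j(F')$ is surjective, hence invertible in $P$, and $j(F')j'(x)=j(x)$. So $j'(H)\subseteq P$, and (4) follows by symmetry.
\end{proof}

\begin{lemma}\label{red}
For generic $h\in A$ and $g\in B$ we have $J^5=hgJ^4$.
\end{lemma}

\begin{proof}
Take generic $h,f\in A$ and $g\in B$. By Lemma~\ref{two},
\begin{equation}\label{square}
J^2=hAB^2+g(hAB+fAB)=hAB^2+fgJ.
\end{equation}
Consider the graded algebra $S=S_0\oplus\dots\oplus S_4$, where $S_0=R$, $S_i=J^i/hA^{i-1}B^i$ for $i\ge1$, and products of degree greater than $4$ are zero. Let $H$ be its ideal of elements of positive degree and $F\in S_1$ the class of $fg$. By (\ref{square}) we have $H^2=FH$.

Suppose that $S_4=H^4$ is nonzero. Then the algebra given by Lemma~\ref{blow} with $\rho=1$ is nonzero, so it has a homomorphism to $\KK$. Composing this homomorphism with $j|_{S_1}$, we obtain a linear form $\mu$ on $AB$ such that
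$$
\mu(hB)=0,\qquad\mu(fg)=1,\qquad\mu(ab)=\mu(ab)\mu(fg)=\mu(ag)\mu(fb).
$$
Put $p(a)=\mu(ag)$ and $q(b)=\mu(fb)$. Then $([p],[q])\in\Gamma$ and $p(h)=0$. By Lemma~\ref{finite} this cannot happen for generic $h$.

Thus $J^4=hA^3B^4$. By symmetry $J^4=gA^4B^3$, and therefore $J^5=hBJ^4=hgJ^4$.
\end{proof}

We can now finish the proof. Take generic $h\in A$ and $g\in B$, and apply Lemma~\ref{blow} with $S=R$, $H=J$, $F=hg$ and $\rho=4$. We get a homomorphism $\varphi\colon R\to P$ and a map $j\colon J\to P$.

\smallskip

{\it The kernel.} By Corollary~\ref{generic}(1) and (\ref{small}),
$$
\ell(FR)\le\ell(hR)+\ell(gR)\le\ell(A)+\ell(B)+2m\le5m.
$$
So $z=F^{10}$ satisfies $\ell(zR)\le50m$. The kernel of $\varphi$ is $\Ann J^{10}$. It lies in $\Ann(z)$, which has dimension $\ell(zR)$.

\smallskip

{\it The cokernel.} The $R$-module $P$ is a factor module of $J^4$. A generic element $x\in P$ is invertible, and $\dim P/\varphi(R)x\le m$ by Corollary~\ref{generic}(1). Hence $\dim P/\varphi(R)\le m$.

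\smallskip

{\it The algebra $P$ is principal.} Define $R$-linear maps $\xi\colon A\to P$ and $\eta\colon B\to P$ by $\xi(a)=j(ag)$ and $\eta(b)=j(hb)$. By Lemma~\ref{blow}(1), $j(ab)=\xi(a)\eta(b)$ and $\xi(h)=\eta(g)=1$. Let $\nn$ be a maximal ideal of $P$. The ideals $A'=\xi^{-1}(\nn)$ and $B'=\eta^{-1}(\nn)$ have codimension one in $A$ and $B$, and $j(A'B')\subseteq\nn^2$.

Every subspace of $P/\nn^2$ containing $1$ is a subalgebra. As $j(AB)$ contains $1$ and generates $P$, it maps onto $P/\nn^2$. By (\ref{her}),
$$
\dim P/\nn^2\le\dim AB/A'B'\le\tfrac83 .
$$
So $\dim\nn/\nn^2\le1$, and every local factor of $P$ is generated by one element. This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{curve}
Every local algebra $R$ of modality $m$ is a factor algebra of a curve germ $\OO$ with $\delta(\OO)\le m$ and $\varepsilon(\OO)\le50m$. Consequently,
$$
\modd(R)\ \le\ \min_{\OO}\bigl(\delta(\OO)+\varepsilon(\OO)\bigr)\ \le\ 51\modd(R),
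$$
where the minimum is taken over all curve germs that map onto $R$.
\end{corollary}

\begin{proof}
Take $\varphi\colon R\to P$ as in Theorem~\ref{main}. If $P=0$, replace it by $R/\mm=\KK$; the two dimension bounds are preserved. Write $P$ as a factor algebra of $\WO=\prod\KK[[t_i]]$, with one branch for each local factor of $P$, and form the fibre product $\OO=R\times_P\WO$. Its projection to $R$ is surjective. Its projection to $\WO$ has the same kernel and cokernel as $\varphi$; this kernel is nilpotent, and the image is local. Thus $\OO$ is a curve germ with the required invariants. The left inequality is Proposition~\ref{oncurve}.
\end{proof}

\section{Factor algebras and series}
\label{s4}

Let $R=\OO/I$ be a local algebra of modality $m\ge1$, where $\OO$ is the germ constructed in Corollary~\ref{curve}. We first show that the branches of $\OO$ split off in codimension $O(m)$.

\begin{lemma}\label{tail}
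There is an ideal $Q\subseteq\OO$ which $\pi$ maps isomorphically onto an ideal $t^c\WO$ with $|c|\le53m$.
\end{lemma}

\begin{proof}
If $P$ was replaced by $\KK$, take $Q=0\times t\KK[[t]]$. Otherwise let $z$ be as in Theorem~\ref{main}. Then $\dim P/\varphi(z)P\le50m+m$. Choose a lift $\tilde z\in\WO$ of $\varphi(z)$ with $\dim\WO/\tilde z\WO=\dim P/\varphi(z)P$, and put $x=(z,\tilde z)\in\OO$ and $Q=x\,\pi^{-1}(\cc)$. The element $x$ annihilates $\Ker\pi$, and $\tilde z$ is not a zero divisor. Hence $\pi$ is injective on $Q$. By (\ref{cond}), the image $\tilde z\cc$ has codimension at most $51m+2m$.
\end{proof}

We identify $Q$ with $t^c\WO$. An element $a\in\OO$ then acts on $Q$ as multiplication by $\pi(a)$.

\begin{theorem}\label{obstr}
Every local algebra of modality $m\ge1$ has a factor algebra of modality $m$ and of dimension at most $156m$. Consequently, for any $m\ge0$, a local algebra has modality at most $m$ if and only if all its factor algebras of dimension at most $156(m+1)$ have modality at most~$m$.
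\end{theorem}

\begin{proof}
We have $\dim\OO/Q^2\le\varepsilon(\OO)+2|c|\le156m$. So it suffices to show that $\modd(\OO/(I+Q^2))\ge m$. We work with the dual module $R^*=I^\perp$ of linear forms on $\OO$ vanishing on $I$.

For a form $\lambda$ on $\OO$ vanishing on an ideal of finite codimension, let $k_i(\lambda)$ be the least integer $k\ge0$ such that $\lambda$ vanishes on $t_i^{c_i+k}\KK[[t_i]]\subseteq Q$. By Proposition~\ref{basic}(1) there is an irreducible locally closed cone $X\subseteq I^\perp$ with
$$
\dim X-\dim\OO\lambda=m\qquad\text{for all }\lambda\in X.
$$
After shrinking $X$ we may assume that the numbers $k_i=k_i(\lambda)$ are constant on $X$. Put $\Lambda=\{i : k_i\ge c_i\}$. We are going to lower $k_i$ to $c_i$ for $i\in\Lambda$ without losing parameters. For vectors $v$ with $v_i\ge c_i$ on $\Lambda$, consider the following ideals of $\OO$:
$$
T(v)=\bigoplus_{i\in\Lambda}t_i^{v_i}\KK[[t_i]]\subseteq Q,\qquad
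\OO_0=\{a\in\OO : \pi(a)_i=0\ \text{for all}\ i\in\Lambda\}.
$$
They intersect in zero. Let $d=\dim\OO/(\OO_0\oplus T(c))$ and $|v|_\Lambda=\sum_{i\in\Lambda}v_i$.

\smallskip

{\it Step 1.} Let $\lambda$ be any form as above with $v_i:=k_i(\lambda)\ge c_i$ for $i\in\Lambda$. We claim that $\dim\OO\lambda-|v|_\Lambda$ depends only on the restriction of $\lambda$ to $\OO_0$.

If $a\lambda=0$, then $\lambda(aQ)=0$, so $\pi(a)_i$ is divisible by $t_i^{v_i}$. Thus
\begin{equation}\label{ann}
\Ann\lambda\subseteq\OO_0\oplus T(v).
\end{equation}
The pairing $(y,u)\mapsto\lambda(yu)$ between $T(v)/T(v+c)$ and $\prod_{i\in\Lambda}\KK[[t_i]]/(t_i^{c_i})$ is perfect by the definition of $v_i$. The latter algebra contains $\OO/(\OO_0\oplus T(c))$. Hence $T(v)\lambda$ is the space $D$ of all forms vanishing on $\OO_0\oplus T(c)$. Together with (\ref{ann}) this gives
$$
\dim\OO\lambda=d+|v|_\Lambda-|c|_\Lambda+\dim(\OO_0\lambda+D).
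$$
As $\OO_0$ is an ideal, the space $\OO_0\lambda$ depends only on $\lambda|_{\OO_0}$. The claim follows.

\smallskip

{\it Step 2.} The ideal $I'=I+T(c+k)$ annihilates $X$, so $I'\subseteq\OO_0\oplus T(k)$ by (\ref{ann}). The projection of $I'$ to $T(k)$ contains $T(c+k)$, say with codimension $w$. Then
$$
\dim\OO/(\OO_0+I')=d+|k|_\Lambda-w,\qquad
\dim I'/\bigl((I'\cap\OO_0)\oplus T(c+k)\bigr)=w.
$$
Let $X_0$ be the set of restrictions to $\OO_0$ of the forms in $X$. The first equality gives
$$
\dim X\le\dim X_0+d+|k|_\Lambda-w.
$$

Let $Y$ be the closure of the set of forms on $\OO$ that vanish on $T(2c)$ and restrict to an element of $X_0$. It is an irreducible cone of dimension $\dim X_0+d+|c|_\Lambda$. A generic form $\lambda'\in Y$ has $k_i(\lambda')=c_i$ for $i\in\Lambda$. By Step~1 and semicontinuity,
$$
\dim\OO\lambda'\le\dim X-m-|k|_\Lambda+|c|_\Lambda\qquad\text{for all }\lambda'\in Y.
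$$
All forms in $Y$ vanish on $(I'\cap\OO_0)\oplus T(c+k)$. So the cone $Y'=Y\cap(I')^\perp$ is cut out of $Y$ by $w$ linear equations, and
$$
\dim Y'\ge\dim Y-w\ge\dim X-|k|_\Lambda+|c|_\Lambda .
$$
The forms in $Y'$ vanish on $I$. They also vanish on $Q^2=t^{2c}\WO$: on the branches in $\Lambda$ by construction, and on the other branches because these lie in $\OO_0$ and have $k_i<c_i$. The last two inequalities now show that the dual of $\OO/(I+Q^2)$ has modality at least $m$. This proves the first assertion.

\smallskip

Factoring out a one-dimensional ideal lowers the modality by at most one. So an algebra of modality greater than $m$ has a factor algebra of modality exactly $m+1$, and the second assertion follows from the first.
\end{proof}

The linear order in Theorem~\ref{obstr} is optimal, since the modality of an algebra is less than its dimension.

\smallskip

Let us now define series. Fix vectors $u,c\in\ZZ_{\ge0}^r$ with $u_i\le c_i$, and integers $d,e\ge0$. An algebra structure $S$ on $\KK^d$ and a homomorphism $S\to\WO/t^c\WO$ determine a fibre product $\OO\subseteq S\times\WO$, which contains $t^c\WO$ as an ideal. Put
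$$
\OO(v)=\{(s,y)\in\OO : y\in t^v\WO\}.
$$
Let $I_u$ be an ideal of $\OO$ with $t^{c+u}\WO\subseteq I_u\subseteq\OO(u)$ and $\dim I_u/t^{c+u}\WO=e$. It is given by a subspace of $\KK^d\oplus\WO/t^{c+u}\WO$. Hence the choices of $S$, of the homomorphism and of $I_u$ form a quasiprojective variety $V$ with
\begin{equation}\label{dimV}
\dim V\le d^3+d|c|+(d+2|c|)^2 .
\end{equation}
Let $v$ be any vector with $v_i=u_i$ if $u_i<c_i$, and $v_i\ge c_i$ if $u_i=c_i$. The map $(s,y)\mapsto(s,t^{v-u}y)$ is an isomorphism of $\OO$-modules $\OO(u)\to\OO(v)$. It takes $I_u$ to an ideal $I_v$. For each $v$ the algebras $\OO/I_v$ have dimension $d+|v|-e$ and form an algebraic family over $V$.

We call the collection of these families a {\it series}. It has $\dim V$ continuous parameters and at most $r$ integer parameters $v_i$, which are the lengths of the branches.

\begin{theorem}\label{series}
For every $m\ge1$ the local algebras of modality at most $m$ lie in finitely many series, each with at most $m+1$ integer parameters and at most $(105m)^3$ continuous parameters. In particular, for fixed $m$ the generically transitive $\GG_a^n$-actions on $\PP^n$ of modality at most $m$ are covered by $O(n^m)$ irreducible families of dimension at most $(105m)^3$.
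\end{theorem}

\begin{proof}
The algebras of modality zero are the algebras $\KK[t]/(t^v)$, and they form one series. For any other algebra $R=\OO/I$ of modality at most $m$, take $Q$ as in Lemma~\ref{tail}. Then $\OO$ is the fibre product of $S=\OO/Q$ and $\WO$ over $\WO/t^c\WO$. Here $r\le m+1$ by (\ref{cond}), $|c|\le53m$, and $d=\dim S\le103m$.

Define $v$ by $\pi(I)\WO=t^v\WO$. Then
$$
t^{c+v}\WO=QI\subseteq I\subseteq\OO(v).
$$
So $I=I_v$ for a suitable ideal $I_u$, where $u_i=\min(v_i,c_i)$. There are finitely many possibilities for $r,c,u,d,e$, and (\ref{dimV}) gives $\dim V\le(105m)^3$. In each series the dimension of $R$ determines $|v|$, which leaves $O(n^m)$ choices of $v$.
\end{proof}

The modality of an algebra $R$ in the sense of Arnold~\cite{AGV} is the least number $\mu$ such that the algebras near $R$, in the variety of multiplication tables, lie up to isomorphism in finitely many families with at most $\mu$ parameters.

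\begin{corollary}
The modality of an algebra $R$ in the sense of Arnold is at most $(105\modd(R))^3$.
\end{corollary}

\begin{proof}
By Proposition~\ref{basic}(3), an algebra near $R$ is a product of local algebras whose modalities $m_i$ satisfy $\sum m_i\le\modd(R)$. The factors with $m_i=0$ have no moduli. Apply Theorem~\ref{series} to the other factors and use $\sum m_i^3\le(\sum m_i)^3$.
\end{proof}

\begin{remark}
The exponent $3$ cannot be lowered. The algebras with Hilbert-Samuel sequence $(1,2k,k)$ have modality at most $3k$. They are given by surjections $S^2\KK^{2k}\to\KK^k$ up to changes of bases, so they depend on at least $2k^3-4k^2$ moduli.

This example also shows that embedded components are needed in Corollary~\ref{curve}. By (\ref{cond}), reduced germs with $\delta=O(m)$ are given by subspaces of spaces of dimension $O(m)$. The same is true of their ideals, as in the proof of Theorem~\ref{series}. So their factor algebras have only $O(m^2)$ moduli.
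\end{remark}

\section{Monomial algebras and projective hypersurfaces}
\label{s5}

Call a monomial {\it mixed} if it involves at least two variables.

\begin{theorem}\label{mon}
Let $R=\KK[x_1,\dots,x_s]/I$, where $s\ge1$ and $I$ is a monomial ideal of finite codimension containing none of the variables. Let $b$ be the number of mixed monomials outside $I$. Then
$$
\frac{b+s-1}{51}\ \le\ \modd(R)\ \le\ b+s-1 .
$$
\end{theorem}

\begin{proof}
Restriction to the coordinate axes maps $R$ to a principal algebra, with kernel of dimension $b$ and cokernel of dimension $s-1$. So the upper bound follows from Proposition~\ref{upper}.

Let $m=\modd(R)$. Corollary~\ref{generic}(1) applied to $\mm/\mm^2$ gives $s-1\le m$. It remains to prove that $b\le50m$.

The torus $\TT=(\KK^\times)^s$ acts on $R$ by automorphisms. The extremal pairs $(A,B)$ with given $\dim A$ and $\dim B$ form a closed $\TT$-invariant subset of a product of Grassmannians. By Borel's fixed point theorem there is a $\TT$-invariant extremal pair. Use this pair in the proof of Theorem~\ref{main}. Then $J$ is $\TT$-invariant, so $\TT$ acts on $P$ by Lemma~\ref{blow}(4), and $\varphi$ is equivariant.

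The connected group $\TT$ preserves each local factor $\KK[t]/(t^k)$ of $P$, and we may choose $t$ to be an eigenvector. All weights of this factor are then multiples of one character. The weights of $x_1,\dots,x_s$ are linearly independent, so at most one variable has nonzero image in the factor. Hence all mixed monomials lie in $\Ker\varphi$, and $b\le50m$.
\end{proof}

For a Young diagram with at least two rows and two columns, $b$ is the number of boxes outside the first row and the first column. Its modality lies between $(b+1)/51$ and $b+1$.

\smallskip

Now let $R$ be local and let $U\subseteq\mm$ be an $n$-dimensional subspace generating $R$. The group $\exp(U)\cong\GG_a^n$ acts on the closure $X\subseteq\PP(R)$ of the orbit of $[1]$. Every generically transitive $\GG_a^n$-action on a normal projective variety is of this form \cite[Section~4]{AS}. The codimension of $X$ is $e=\dim\mm/U$, and the case $e=1$ is that of hypersurfaces.

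\begin{proposition}
Let $\mu$ be the modality of the action on $X$. Then $|\modd(R)-\mu|\le e$. In particular, $R$ is a factor algebra of a curve germ with $\delta\le\mu+e$ and $\varepsilon\le50(\mu+e)$.
\end{proposition}

\begin{proof}
Put $m=\modd(R)$, let $\widehat X\subseteq R$ be the cone over $X$, and consider
$$
Z=\{(a,x)\in\mm\times R : x\ne0,\ ax=0\},\qquad Z'=Z\cap(U\times\widehat X).
$$
We have $\dim Z=m+n+e+1$. The fibre of $Z'$ over $x$ is the Lie algebra of the stabilizer of $[x]$, so $\dim Z'=\mu+n+1$. Hence $\mu\le m+e$.

For the other inequality we may assume that $m\ge e$. The closure of $Z$ is a cone, and $U\times\widehat X$ is an irreducible cone of codimension $2e$ in $\mm\times R$. So their intersection has dimension at least $m-e+n+1$. Its part with $x=0$ has dimension at most $n$. Therefore $\dim Z'\ge m-e+n+1$ and $\mu\ge m-e$. The last assertion follows from Corollary~\ref{curve}.
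\end{proof}

\section{Concluding remarks}

The codimension of $Z(R)$ in $R\times R$ is the geometric rank of the multiplication tensor of $R$ in the sense of~\cite{KMZ}; see~\cite{CGZ} for related invariants of such tensors. By Proposition~\ref{basic} it equals $\dim R-\modd(R)$. So Theorem~\ref{main} is also a stability theorem: an algebra whose geometric rank is within $m$ of its dimension differs from a principal algebra in $O(m)$ dimensions. Its proof is valid over an algebraically closed field of any characteristic.

We have not tried to optimize the constants. The bound $\delta\le m$ has the best possible coefficient by Proposition~\ref{oncurve}, but the constants $50$ and $156$ are probably far from the truth. The best constant in Theorem~\ref{obstr} is of particular interest, since it determines how many algebras must be examined to obtain an explicit list for a given modality. Theorem~\ref{mon} gives the modality of a Young diagram only up to a constant factor, and an exact formula remains to be found.

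\begin{thebibliography}{KMZ}

\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko, {\it Singularities of Differentiable Maps}, Vol.~I, Birkh\"auser, Boston, 1985.

\bibitem[AS]{AS} I.~V.~Arzhantsev, E.~V.~Sharoyko, {\it Hassett-Tschinkel correspondence: Modality and projective hypersurfaces}, J. Algebra 348 (2011), 217--232; arXiv:0912.1474.

\bibitem[AZ]{AZ} I.~Arzhantsev, Yu.~Zaitseva, {\it Equivariant completions of affine spaces}, Russian Math. Surveys 77 (2022), 571--650; arXiv:2008.09828.

\bibitem[BL]{BL} V.~Beck, C.~Lecouvey, {\it Additive combinatorics methods in associative algebras}, arXiv:1504.02287.

\bibitem[BCS]{BCS} V.~Borovik, A.~Chernov, A.~Shafarevich, {\it Additive actions on projective hypersurfaces with a finite number of orbits}, arXiv:2405.00171.

\bibitem[BG]{BG} C.~Br\"ucker, G.-M.~Greuel, {\it Deformationen isolierter Kurvensingularit\"aten mit eingebetteten Komponenten}, Manuscripta Math. 70 (1990), 93--114.

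\bibitem[CGZ]{CGZ} C.-Y.~Chang, F.~Gesmundo, J.~Zuiddam, {\it Border subrank of higher order tensors and algebras}, arXiv:2604.19872.

\bibitem[Ham]{Ham} Y.~O.~Hamidoune, {\it Two inverse results}, Combinatorica 33 (2013), 217--230.

\bibitem[HT]{HT} B.~Hassett, Yu.~Tschinkel, {\it Geometry of equivariant compactifications of $\GG_a^n$}, Internat. Math. Res. Notices 1999, no.~22, 1211--1230.

\bibitem[KMZ]{KMZ} S.~Kopparty, G.~Moshkovitz, J.~Zuiddam, {\it Geometric rank of tensors and subrank of matrix multiplication}, Discrete Analysis 2023, Paper No.~1.

\bibitem[Li]{Li} J.~Lipman, {\it Stable ideals and Arf rings}, Amer. J. Math. 93 (1971), 649--685.

\bibitem[Pe]{Pe} G.~Petridis, {\it New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.

\bibitem[Py]{Py} V.~S.~Pyasetskii, {\it Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. 9 (1975), 351--353.

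\bibitem[Se]{Se} J.-P.~Serre, {\it Algebraic Groups and Class Fields}, Graduate Texts in Mathematics 117, Springer, New York, 1988.

\end{thebibliography}

\end{document}
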